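\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Stable operators in convex cones]{Sharp Liouville results for stable operators in half-spaces and convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a nondegenerate symmetric stable operator of order $2s$, with arbitrary spectral measure. We prove that $-Lu\geq u^p$ has a nontrivial nonnegative solution in $\R^N_+$ if and only if $p<-1$ or $p>\frac{N+s}{N-s}$. No growth condition is imposed on $u$. More generally, we find the two critical exponents in every convex cone, also for nonsymmetric operators. They belong to the nonexistence range unless the support of the spectral measure is tangent to the cone. An operator with conical diffusion in a quadrant shows that this exception cannot be removed.
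\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{P}
-Lu\geq u^p\quad\text{in }\Gamma,\qquad u\geq0\quad\text{in }\R^N.
\end{equation}
Here $p\in\R$, and $\Gamma$ is the half-space $\R^N_+=\{x_N>0\}$ or any other open convex cone with vertex at the origin, $\emptyset\neq\Gamma\neq\R^N$. The operator $L$ is stable of order $2s$, $0<s<1$:
\begin{equation}\label{L}
\begin{gathered}
Lu(x)=\zeta\cdot\nabla u(x)+\int_{\R^N}\big(u(x+y)-u(x)-\chi(y)\,y\cdot\nabla u(x)\big)\,d\nu(y),\\
\nu(F)=\int_{\mathbb S^{N-1}}\int_0^\infty\one_F(r\theta)\,\frac{dr}{r^{1+2s}}\,d\mu(\theta).
\end{gathered}
\end{equation}
The spectral measure $\mu$ is finite and nonnegative. If $s<\frac12$ then $\chi\equiv0$ and $\zeta=0$. If $s>\frac12$ then $\chi\equiv1$ and $\zeta=0$. If $s=\frac12$ then $\chi=\one_{B_1}$, $\zeta\in\R^N$ and $\int\theta\,d\mu=0$. We call $L$ symmetric if $\mu$ is even and $\zeta=0$.

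\smallskip

For the Laplacian in a cone, the nonexistence range is $1-\frac2\beta\leq p\leq\frac{N+\beta}{N+\beta-2}$, where $\beta$ is the degree of the positive harmonic function vanishing on the boundary; see \cite{BCDN,KLMS,AS}. Nornberg, dos Prazeres and Quaas \cite{NdPQ} studied cones for nonlocal operators whose kernels are comparable to that of $(-\Delta)^s$. For $(-\Delta)^s$ in $\R^N_+$ they obtained nonexistence when $-1\leq p\leq\frac{N+s}{N-s}$. The fractional $p$-Laplacian in smooth cones is treated in \cite{BQ}. These works rely on homogeneous fundamental solutions.

Less is known when the kernel degenerates. Birindelli, Du and Galise \cite[Theorem 1.1]{BDG} considered \emph{conical diffusion}: $L$ is symmetric and $d\mu=a(\theta)d\theta$, with $a$ bounded, and bounded away from zero on some open set. They proved that in $\R^N_+$ there is no nontrivial classical solution of growth less than $2s$ if $1\leq p\leq\frac{N+s}{N-s}$. They showed the upper exponent to be optimal when $a$ is constant, by means of the Kelvin transform. Du and Yang \cite[Theorem 1.6]{DY} proved nonexistence for $\sum_i(-\partial_{ii})^s$ and $1<p\leq\frac{N+s}{N-s}$, under a stronger growth restriction. Degenerate kernels in the whole space are studied by Kim and Lee \cite{KL}. These results leave open general spectral measures, the range $p<1$, the optimality of the exponent for a given operator, and cones other than the half-space.

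\smallskip

Let us state the assumptions. The operator \eqref{L} generates a strictly $2s$-stable L\'evy process $X$, which we start at $0$; see \cite[Theorem 14.7]{Sa}. We assume that $\mu$ is not concentrated on a hyperplane, so that $X_t$ has a bounded continuous density $k_t(x)=t^{-N/2s}k_1(t^{-1/2s}x)$, and that
\begin{equation}\label{A}
k_1(0)>0.
\end{equation}
For symmetric $L$, condition \eqref{A} is automatic, because the Fourier transform of $k_1$ is positive. In general it says that $X$ is of type A in the sense of Taylor \cite{Ta}, and it excludes, for instance, subordinators. We write $\widehat L$ for the formal adjoint of $L$, which generates $-X$.

A \emph{weak solution} of \eqref{P} is a Borel function $u\geq0$ on $\R^N$ such that $u,u^p\in L^1_{loc}(\Gamma)$ and
\begin{equation}\label{weak}
-\int_{\R^N}u\,\widehat L\varphi\,dx\geq\int_\Gamma u^p\varphi\,dx\qquad\text{for all }0\leq\varphi\in C_c^\infty(\Gamma).
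\end{equation}
We set $0^0=1$ and $0^p=+\infty$ for $p<0$. Since $\widehat L\varphi$ is bounded, and nonnegative outside $\supp\varphi$, the left-hand side makes sense without any growth condition. A solution is \emph{trivial} if it vanishes a.e.\ in $\Gamma$. By a \emph{positive classical solution} we mean a function $u\in C^\infty(\Gamma)$, positive in $\Gamma$ and zero outside, that satisfies \eqref{P} pointwise.

\begin{thm}\label{th1}
Let $\Gamma=\R^N_+$ and $\rho=\PP(X_1\in\R^N_+)\in(0,1)$. Every weak solution of \eqref{P} is trivial if and only if
\[
-\frac{\rho}{1-\rho}\leq p\leq\frac{N+2s\rho}{N+2s\rho-2s}.
\]
For all other $p$ there is a positive classical solution, which is bounded if $p>1$. In particular, for every nondegenerate symmetric $L$ the nonexistence range is exactly
\[
-1\leq p\leq\frac{N+s}{N-s}.
\]
\end{thm}

Here and below, an upper exponent with nonpositive denominator is read as $+\infty$; this can happen only if $N=1$. In a general cone the exponents depend on the exit time $\tau_x=\inf\{t>0:x+X_t\notin\Gamma\}$. We shall see that
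\begin{equation}\label{beta}
\beta=-2s\lim_{t\to\infty}\frac{\log\PP(\tau_x>t)}{\log t}
\end{equation}
exists in $(0,\infty)$ and does not depend on $x\in\Gamma$. Let $\widehat\beta$ be the same number for $-X$, and put
\[
p_*=1-\frac{2s}{\beta},\qquad p^*=\frac{N+\widehat\beta}{N+\widehat\beta-2s}.
\]

\begin{thm}\label{th2}
Let $\Gamma\neq\R^N$ be a nonempty open convex cone.
\begin{itemize}
\item[(i)] If $p_*<p<p^*$, every weak solution of \eqref{P} is trivial.
\item[(ii)] If $p<p_*$ or $p>p^*$, there is a positive classical solution, bounded if $p>1$.
\item[(iii)] The conclusion of {\rm(i)} holds for $p=p_*$ if $\beta<2s$, or $\mu(\Gamma)>0$, or $\supp\mu\cap\overline\Gamma=\emptyset$. It holds for $p=p^*$ under the same conditions with $\widehat\beta$ and $-\Gamma$ in place of $\beta$ and $\Gamma$.
\end{itemize}
\end{thm}

Thus, for symmetric $L$, the nonexistence range is $[p_*,p^*]$ except possibly in the \emph{tangential case}, where $\supp\mu$ meets $\partial\Gamma$ but not $\Gamma$. Since the problem is scale invariant, one might expect the closed interval in every case. This is false, even for conical diffusion.

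\begin{thm}\label{th3}
Let $s\in(0,1)$, $N=2$ and $\Gamma=(0,\infty)^2$. There is a symmetric operator $L$, with spectral density bounded on $\mathbb S^1$ and bounded away from zero on an arc, such that $\beta=\widehat\beta=2+3s$ and \eqref{P} has positive classical solutions both for $p=p_*=\frac{2+s}{2+3s}$ and for $p=p^*=\frac{4+3s}{4+s}$.
\end{thm}

For the Laplacian perturbed by variable coefficients, which break the scale invariance, existence at the critical exponent was observed in \cite{KLM}. In the tangential case the closed interval also occurs (Remark \ref{orthant}). We do not give a necessary and sufficient condition at the endpoints in that case.

\smallskip

For isotropic processes, and for positive spectral densities, $\beta$ is the degree of the Martin kernel at infinity and is less than $2s$; see \cite{BB,Le}. In our generality the Harnack inequality may fail and $\beta$ may exceed $2s$. We use instead the order induced by the convex cone, together with supermultiplicativity. Both are familiar tools for exit problems, see \cite{GR,AuS}. For $p>1$ the supersolutions come from an inequality $G(h^p)\leq Ch$ for the Green operator $G$, a type of condition going back to Kalton and Verbitsky \cite{KV}. We derive it from an integral in time that resembles Weissler's criterion \cite{We} for the semilinear heat equation. The translation and truncation used to make solutions classical is taken from \cite[Lemma 2.1]{BDG}.

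\medskip

Section \ref{s2} collects the linear estimates. Section \ref{s3} contains the nonexistence results. In Section \ref{s4} we construct supersolutions and complete the proofs of Theorems \ref{th1} and \ref{th2}. Theorem \ref{th3} is proved in Section \ref{s5}.

\section{Preliminary}\label{s2}

The letters $c,C$ denote positive constants that may change from line to line. A hat marks objects built from $-X$. This process satisfies the same assumptions as $X$, so every statement has a dual version. For Borel $f\geq0$ and $x\in\Gamma$ let
\[
P_tf(x)=\E[f(x+X_t);\,t<\tau_x],\qquad Gf(x)=\int_0^\infty P_tf(x)\,dt,
\]
and extend both by zero outside $\Gamma$. We use standard facts about L\'evy processes \cite{Be}: the strong Markov property, Dynkin's formula, the compensation formula for jumps, and the duality $\int gP_tf=\int f\widehat P_tg$. By quasi-left-continuity, if open sets $U\Subset\Gamma$ increase to $\Gamma$, their exit times increase a.s.\ to the exit time from $\Gamma$.

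A pointwise solution $u\in C^2(\Gamma)$ of \eqref{P} is a weak solution. Indeed, split $\nu$ at a radius smaller than $\dist(\supp\varphi,\partial\Gamma)$, integrate the part with small jumps by parts, and apply Tonelli's theorem to the rest. In the next lemma, weak inequalities are understood as in \eqref{weak}.

\begin{lem}\label{pot}
Let $g\geq0$ be a Borel function on $\Gamma$.
\begin{itemize}
\item[(1)] If $u\geq0$ in $\R^N$, $u,g\in L^1_{loc}(\Gamma)$ and $-Lu\geq g$ weakly, then $Gg\leq u$ a.e., and $P_tu\leq u$ a.e.\ for each $t>0$.
\item[(2)] If $Gg$ is locally bounded, then $g\in L^1_{loc}(\Gamma)$ and $-L(Gg)=g$ weakly.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $U\Subset U'\Subset\Gamma$ be open. For $0\leq\varphi\in C_c^\infty(U')$ we have $\widehat L\varphi\geq0$ outside $U'$, so $u\one_{U'}$ satisfies the same weak inequality in $U'$. For small $\varepsilon$, the mollifications $u_\varepsilon,g_\varepsilon$ of $u\one_{U'},g\one_{U'}$ therefore satisfy $-Lu_\varepsilon\geq g_\varepsilon$ in $U$. If $x\in U$ and $T$ is the exit time of $x+X$ from $U$, Dynkin's formula gives
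\[
u_\varepsilon(x)\geq\E[u_\varepsilon(x+X_t);\,t<T]+\E\int_0^{t\wedge T}g_\varepsilon(x+X_r)\,dr.
\]
Each $X_r$ has a density, so Fatou's lemma gives the same inequality for $u$ and $g$ at every Lebesgue point $x$ of $u$. Let $U\uparrow\Gamma$ and, for the bound on $Gg$, let $t\to\infty$.

(2) For $0\leq\varphi\in C_c^\infty(\Gamma)$, Dynkin's formula reads $\widehat P_t\varphi-\varphi=\int_0^t\widehat P_r\widehat L\varphi\,dr$ in $\Gamma$. If $g$ is bounded with compact support, duality gives
\[
\int\varphi P_tg-\int\varphi g=\int\widehat L\varphi\int_0^tP_rg\,dr,
\]
and $\|P_tg\|_\infty\to0$ as $t\to\infty$. The negative part of $\widehat L\varphi$ is bounded and supported in $\supp\varphi$. Apply monotone convergence to the positive and negative parts separately, first as $t\to\infty$ and then along an increasing approximation of a general $g$.
\end{proof}

By \eqref{A} there is $\delta_0>0$ such that
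\begin{equation}\label{near}
k_t(x)\geq c\,t^{-N/2s}\qquad\text{for }|x|\leq\delta_0t^{1/2s}.
\end{equation}

\begin{lem}\label{loc}
Let $E\subset\Gamma$ be compact and convex, with nonempty interior.
\begin{itemize}
\item[(1)] For all $R>0$ we have $G\one_{RE}\geq cR^{2s}$ on $RE$.
\item[(2)] If $p>0$ and $u$ is a nontrivial weak solution of \eqref{P}, then $\essinf_Eu>0$.
\end{itemize}
\end{lem}
\begin{proof}
We have $|E\cap B_r(x)|\geq cr^N$ for $x\in E$ and $r\leq1$. Also $\PP(\tau_x\leq t)\to0$ as $t\to0$, uniformly on compact subsets of $\Gamma$. By \eqref{near} there are $t_0,c_0>0$ with $P_t\one_E\geq c_0$ on $E$ for $t\leq t_0$. Integration and scaling give (1).

For (2), suppose that $Z=\{x\in\Gamma:u(x)=0\}$ has positive measure. Join a density point of $Z$ to a density point of $\Gamma\setminus Z$ by a segment. For every small $r$, some ball $B$ of radius $r$ centred on this segment satisfies $|B\setminus Z|=|B|/2$. If $x\in B$ and $2r\leq\delta_0t^{1/2s}\leq4r$, then $\PP(x+X_t\in B\setminus Z)\geq c$ by \eqref{near}, with $c$ independent of $r$. For small $r$ we also have $\PP(\tau_x\leq t)\leq c/2$. Hence $G(u^p)>0$ in $B$, and Lemma \ref{pot} gives $u>0$ a.e.\ in $B$, a contradiction.

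So $u>0$ a.e. For small $\lambda>0$ and $t_0/2\leq t\leq t_0$ it follows that
\[
P_t\one_{E\cap\{u>\lambda\}}\geq c_0-\|k_t\|_\infty\,|E\cap\{u\leq\lambda\}|\geq c_0/2\quad\text{on }E.
\]
Thus $u\geq G(u^p)\geq c\lambda^p$ a.e.\ on $E$.
\end{proof}

Write $x\preceq y$ if $y-x\in\overline\Gamma$, and fix $e$ with $\overline{B_1(e)}\subset\Gamma$. Since $\Gamma+\overline\Gamma=\Gamma$ and $X$ is strictly stable,
\begin{equation}\label{order}
x\preceq y\ \Rightarrow\ \tau_x\leq\tau_y,\qquad \tau_{rx}\overset{\rm law}{=}r^{2s}\tau_x,\qquad |x|\leq r\ \Rightarrow\ re\pm x\in\Gamma\quad(r>0).
\end{equation}
In particular \eqref{beta} does not depend on $x$. Put $\tau=\tau_e$, $S(t)=\PP(\tau>t)$ and, for $r\geq1$,
\[
\sigma_r=\inf\{t\geq0:e+X_t\succeq re\},\qquad Q(r)=\PP(\sigma_r<\tau).
\]
We also fix $t_1>0$ such that $\PP(\sup_{t\leq t_1}|X_t|\leq\frac12)\geq\frac12$.

\begin{lem}\label{exp}
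The limit \eqref{beta} exists, is finite, and equals $-\lim_{r\to\infty}\log Q(r)/\log r$. Moreover:
\begin{itemize}
\item[(1)] $2S(t_1r^{2s})\geq Q(r)$, $\ Q(r)\leq r^{-\beta}$ and $S(t)\leq Ct^{-\beta/2s}$.
\item[(2)] If $Q(r)\leq Cr^{-\beta}\log^{-\ell}(3+r)$ for some $\ell\geq0$, then $S(t)\leq Ct^{-\beta/2s}\log^{-\ell}(3+t)$.
\item[(3)] For every $b>\beta$ there are $A,c>0$ such that, for all $R\geq1$,
\[
\PP\Big(\sigma_R<\tau,\ \sigma_R\leq AR^{2s},\ \sup_{t\leq\sigma_R}|X_t|\leq AR\Big)\geq cR^{-b}.
\]
\end{itemize}
\end{lem}
\begin{proof}
\textbf{Step 1.} On $\{\sigma_r<\tau\}$ we have $e+X_{\sigma_r+t}\succeq re+X'_t$, where $X'_t=X_{\sigma_r+t}-X_{\sigma_r}$ is an independent copy of $X$. By scaling,
\[
Q(rr')\geq Q(r)Q(r'),\qquad S(t_1r^{2s})\geq Q(r)/2.
\]
By \eqref{A} there is $\delta>0$ such that both events $\{X_1\succeq\delta e\}$ and $\{X_1\preceq-\delta e\}$ have positive probability. For large $A$, so does $\{X_1\succeq\delta e,\ \sup_{t\leq1}|X_t|\leq A\}$. After scaling by $1/A$ this gives $Q(1+\delta/A)>0$. As $Q$ is nonincreasing and supermultiplicative, it is positive everywhere. By Fekete's lemma, $-\log Q(r)/\log r$ converges to its infimum over $r>1$. Call this number $\beta$ for the moment; then $Q(r)\leq r^{-\beta}$.

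\smallskip\noindent\textbf{Step 2.} If $x\not\succeq re$ and $y\preceq-re$, then $x+y\notin\Gamma$. Hence, from any point of $D_r=\Gamma\setminus(re+\overline\Gamma)$, the process leaves $\Gamma$ within time $(r/\delta)^{2s}$ with probability at least $\PP(X_1\preceq-\delta e)$. So it stays in $D_r$ for a time $t$ with probability at most $C\exp(-ct/r^{2s})$.

Let $2^{2sn}\leq t<2^{2s(n+1)}$ with $n\geq0$, and $T_j=\sigma_{2^{j+1}}\wedge\tau-\sigma_{2^j}\wedge\tau$. If $t<\tau\leq\sigma_{2^n}$, then $\sum_{0\leq j<n}T_j>t$, so $T_j>(2^s-1)2^{-s(n-j)}t$ for some $j<n$. The strong Markov property at $\sigma_{2^j}$ yields
\[
S(t)\leq Q(2^n)+C\sum_{0\leq j<n}Q(2^j)\exp\big(-c\,2^{s(n-j)}\big).
\]
Since $1+n\leq(1+j)(1+n-j)$, this proves (2). The case $\ell=0$ completes (1), and shows that $\beta$ is the limit \eqref{beta}.

\smallskip\noindent\textbf{Step 3.} Let $b>\beta$. Choose $r\geq2$ with $Q(r)>r^{-b}$, and then $A_0$ so large that
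\[
\PP\Big(\sigma_r<\tau,\ \sigma_r\leq A_0,\ \sup_{t\leq\sigma_r}|X_t|\leq A_0\Big)\geq r^{-b}.
\]
As in Step 1, concatenate $n$ copies of this event, scaled in space by $1,r,\dots,r^{n-1}$. With probability at least $r^{-nb}$, the process $e+X$ reaches $r^ne+\overline\Gamma$ without leaving $\Gamma$, in time at most $Cr^{2sn}$ and with displacement at most $Cr^n$ along the way. Taking $r^{n-1}\leq R<r^n$ gives (3).
\end{proof}

For a one-dimensional strictly $2s$-stable process $Y$ with $\rho_Y=\PP(Y_1>0)\in(0,1)$, one has $\PP(\sup_{t\leq1}Y_t<x)\sim cx^{2s\rho_Y}$ as $x\downarrow0$; see \cite[Proposition VIII.2]{Be}. Applying this to the last coordinate of $-X$ and of $X$, we get
\begin{equation}\label{half}
\beta=2s(1-\rho),\qquad\widehat\beta=2s\rho\qquad\text{if }\Gamma=\R^N_+.
\end{equation}
Every $\Gamma$ lies in a half-space, so $\beta>0$ in all cases.

\begin{lem}\label{small}
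If $\mu(\Gamma)>0$, then $\beta<2s$.
\end{lem}
\begin{proof}
We have $\nu(Re+\Gamma)=c_0R^{-2s}$ with $0<c_0<\infty$. A jump belonging to $Re+\Gamma$ takes every point of $\overline\Gamma$ into $Re+\Gamma$. So there is at most one such jump during $(0,\tau\wedge\sigma_R]$, and if there is one then $\sigma_R<\tau$. The compensation formula gives
\[
R^{2s}Q(R)\geq c_0\,\E[\tau\wedge\sigma_R].
\]
Thus $Q(R)\geq cR^{-2s}$ for $R\geq2$. By Lemma \ref{exp}(1), $S(t)\geq c/t$ for large $t$, so $\E\tau=\infty$. Since $\sigma_R\to\infty$ as $R\to\infty$, it follows that $R^{2s}Q(R)\to\infty$. As $Q(R)\leq R^{-\beta}$, we must have $\beta<2s$.
\end{proof}

\section{Nonexistence in convex cones}\label{s3}

We say that $X$ has property $(H_b)$ if there are a compact set $K\subset\Gamma$ and $A,c>0$ such that
\begin{equation}\tag{$H_b$}
\int_0^{AR^{2s}}P_t\one_{RK}(e)\,dt\geq cR^{2s-b}\qquad\text{for all }R\geq1.
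\end{equation}

\begin{pro}\label{H}
Property $(H_b)$ holds for every $b>\beta$. It holds for $b=\beta$ if $\beta<2s$ or $\supp\mu\cap\overline\Gamma=\emptyset$.
\end{pro}
\begin{proof}
Let $b>\beta$ and consider the event in Lemma \ref{exp}(3). With conditional probability at least $\frac12$, the process moves by at most $R/2$ during the time $t_1R^{2s}$ following $\sigma_R$. It then stays in $RK$, where $K=\{x\succeq e/2:|x|\leq A+|e|+1\}$. This gives $(H_b)$. The case $b=\beta$ takes four steps.

\smallskip\noindent\textbf{Step 1.} There is $\gamma>\beta$ such that
\begin{equation}\label{mom}
\E\sup_{t<\tau\wedge1}|X_t|^\gamma<\infty.
\end{equation}
We use the following facts from \cite[Theorems 25.3 and 25.18]{Sa}: $\sup_{t\leq1}|X_t|$ has moments of all positive orders below $2s$, and for a L\'evy process with bounded jumps it has all moments. The first fact settles the case $\beta<2s$.

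Now let $\kappa=\dist(\supp\mu,\overline\Gamma)>0$. If $y\in\supp\nu$ and $x+y\in\Gamma$, then $\kappa|y|\leq\dist(y,\overline\Gamma)\leq|x|$. So a jump before $\tau$ multiplies $|e+X|$ by at most $1+1/\kappa$. Let $n$ be the number of jumps of size greater than $1$ during $[0,1]$, and let $Y$ be $X$ with all jumps of size greater than $1$ removed. Then
\[
\sup_{t<\tau\wedge1}|e+X_t|\leq(1+1/\kappa)^n\Big(|e|+2(n+1)\sup_{t\leq1}|Y_t|\Big).
\]
Since $n$ is Poisson and independent of $Y$, \eqref{mom} holds for every $\gamma>0$.

\smallskip\noindent\textbf{Step 2.} Put $Z_t=1+|X_t|$ and $M(t)=\E[Z_t^\gamma;\,t<\tau]$. We claim that
\begin{equation}\label{M}
M(t)\leq Ct^{(\gamma-\beta)/2s}\qquad\text{for }t\geq1.
\end{equation}
By \eqref{mom}, $M$ is bounded on $[0,1)$ and $M(t)\to1$ as $t\to0$. If $r\geq Z_t$, then $e+X_t\preceq re$ and $Z_{t+t'}\leq r+|X_{t+t'}-X_t|$. For any $r\geq Z_t$ that is a function of $X_t$, the Markov property and \eqref{order} therefore give
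\begin{equation}\label{rec}
M(t+t')\leq\E\big[r^\gamma M(t'/r^{2s});\,t<\tau\big],\qquad S(t+t')\leq\E\big[S(t'/Z_t^{2s});\,t<\tau\big].
\end{equation}
Fix $1<\lambda<2^{(\gamma-\beta)/2s}$ and choose $\Lambda$ with $M\leq\lambda$ on $[0,\Lambda^{-2s}]$. Taking $t'=t$ and $r=\max\{Z_t,\Lambda t^{1/2s}\}$, we obtain
\[
M(2t)\leq\lambda M(t)+Ct^{\gamma/2s}S(t)\leq\lambda M(t)+Ct^{(\gamma-\beta)/2s}.
\]
Iteration from $t\in[\frac12,1)$ proves \eqref{M}.

\smallskip\noindent\textbf{Step 3.} For every $t\geq1$,
\begin{equation}\label{CW}
\E[Z_t^\beta;\,t<\tau]\geq1.
\end{equation}
Otherwise, by \eqref{M} and dominated convergence, there are $t\geq1$ and $b\in(\beta,\gamma)$ with $\lambda_0=\E[Z_t^b;\,t<\tau]<1$. Let $W(T)=\sup_{0<v\leq T}v^{b/2s}S(v)$. Since $Z_t\geq1$, the second inequality in \eqref{rec} gives, for $T>t$,
\[
T^{b/2s}S(T)\leq\lambda_0\Big(\frac{T}{T-t}\Big)^{b/2s}W(T).
\]
For large $T$ the factor in front of $W(T)$ is less than a fixed number below $1$. Hence $W$ is bounded, which contradicts \eqref{beta}.

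\smallskip\noindent\textbf{Step 4.} By \eqref{M} and \eqref{CW}, for $t\geq1$ and $A>0$,
\[
1\leq A^\beta t^{\beta/2s}\,\PP(t<\tau,\ Z_t\leq At^{1/2s})+CA^{\beta-\gamma}.
\]
Fix $A$ so that the last term is at most $\frac12$. With $D=\{x\in\Gamma:|x|\leq A+|e|\}$ we get $P_t\one_{t^{1/2s}D}(e)\geq ct^{-\beta/2s}$. On the other hand, for every Borel set $F$,
\[
P_t\one_{t^{1/2s}F}(e)\leq S(t/2)\,\|k_{t/2}\|_\infty\,t^{N/2s}|F|\leq C|F|\,t^{-\beta/2s}.
\]
Choosing a compact set $K_0\subset D$ with $|D\setminus K_0|$ small, we conclude that
\begin{equation}\label{fixed}
P_t\one_{t^{1/2s}K_0}(e)\geq ct^{-\beta/2s}\qquad\text{for }t\geq1.
\end{equation}
Integration over $R^{2s}\leq t\leq(2R)^{2s}$ gives $(H_\beta)$ with $K=\bigcup_{1\leq r\leq2}rK_0$.
\end{proof}

The next theorem turns these lower bounds into Liouville results.

\begin{thm}\label{non}
Let $b>0$. Every weak solution of \eqref{P} is trivial in each of the following cases:
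\begin{itemize}
\item[(a)] $p\geq1$, $-X$ has property $(H_b)$, and $(N+b)(p-1)\leq2sp$;
\item[(b)] $p<1$, $X$ has property $(H_b)$, and $b(1-p)\leq2s$.
\end{itemize}
\end{thm}
\begin{proof}
\textbf{Step 1.} We first move the starting point in $(H_b)$. Choose $\varepsilon\in(0,1)$ with $K+\overline{B_{2\varepsilon}}\subset\Gamma$, and let $E$ be the convex hull of this set. Let $d(y)=\dist(y,\partial\Gamma)$. For $y\in\Gamma\cap B_{\varepsilon R}$ put $r=d(y)/|e|$. Then $r\leq R$, $y\succeq re$ and $|y-re|\leq2\varepsilon R$. Hence $P_t\one_{RE}(y)\geq P_t\one_{RK}(re)$, and by scaling
\begin{equation}\label{low}
\int_0^{AR^{2s}}P_t\one_{RE}(y)\,dt\geq c\,d(y)^bR^{2s-b}\qquad\text{for }y\in\Gamma\cap B_{\varepsilon R}.
\end{equation}
In case (a) the same holds with $\widehat P_t$. Now let $u$ be a weak solution, so that $u\geq G(u^p)$ a.e.\ by Lemma \ref{pot}.

\smallskip\noindent\textbf{Step 2.} Assume (a), and put
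\[
I(R)=\int_{RE}u<\infty,\qquad J(R)=\int_{\Gamma\cap B_R}u^pd^b.
\]
By duality, $I(R)\geq\int u^p\,\widehat G\one_{RE}$. The dual versions of Lemma \ref{loc}(1) and \eqref{low} give
\begin{equation}\label{IJ}
I(R)\geq cR^{2s}\int_{RE}u^p,\qquad I(R)\geq cR^{2s-b}J(\varepsilon R).
\end{equation}
If $p=1$, the first inequality forces $I(R)=0$ for large $R$, and the second then gives $u=0$ a.e.\ in $\Gamma$.

Let $p>1$ and $p'=p/(p-1)$. The first inequality and H\"older's inequality give $I(R)\leq CR^{N-2s/(p-1)}$. So $J(\varepsilon R)\leq CR^{N+b-2sp'}$. The exponent is nonpositive, hence $\int_\Gamma u^pd^b<\infty$. Since $d\geq cR$ on $RE$, another use of \eqref{IJ} and H\"older's inequality yields
\[
J(\varepsilon R)\leq CR^{\frac{N+b}{p'}-2s}\Big(\int_{RE}u^pd^b\Big)^{1/p}\longrightarrow0\qquad\text{as }R\to\infty.
\]
Thus $u$ is trivial.

\smallskip\noindent\textbf{Step 3.} Assume (b), and suppose that $u$ is nontrivial. Take $R_j=\Lambda^j$, with $\Lambda>1$ so large that the sets $R_jE$ are disjoint. By Lemma \ref{pot} and Fubini's theorem, we can fix $y\in\Gamma$ such that
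\[
G(u^p)(y)\leq u(y)<\infty,\qquad\int_0^{AR_j^{2s}}P_tu(y)\,dt\leq AR_j^{2s}u(y)\quad\text{for all }j.
\]
The finite measures $\omega_j(F)=\int_0^{AR_j^{2s}}P_t\one_{F\cap R_jE}(y)\,dt$ are absolutely continuous. Their masses satisfy $|\omega_j|\geq cR_j^{2s-b}$ for large $j$, by \eqref{low}. Moreover
\begin{equation}\label{sum}
\sum_j\int u^p\,d\omega_j\leq G(u^p)(y)<\infty.
\end{equation}

\noindent Case 1: $0\leq p<1$. Let $\iota=\essinf_{RE}u<\infty$. Lemma \ref{loc} gives $\iota>0$ and $\iota\geq cR^{2s}\iota^p$, so $\iota\geq cR^{2s/(1-p)}$. For large $j$ we obtain $\int u^p\,d\omega_j\geq cR_j^{2s/(1-p)-b}\geq c$.

\noindent Case 2: $p<0$. Since $\int u\,d\omega_j\leq CR_j^{2s}$, Jensen's inequality gives, for large $j$,
\[
\int u^p\,d\omega_j\geq|\omega_j|^{1-p}\Big(\int u\,d\omega_j\Big)^p\geq cR_j^{2s-b(1-p)}\geq c.
\]
Both cases contradict \eqref{sum}.
\end{proof}

\section{Optimality of the critical exponents}\label{s4}

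The logarithms in the following statement are needed only for Theorem \ref{th3}.

\begin{thm}\label{ex}
Problem \eqref{P} has a positive classical solution in each of the following cases, and in case {\rm(a)} it is bounded:
\begin{itemize}
\item[(a)] $p>1$ and $\widehat S(t)\leq Ct^{\frac N{2s}-\frac p{p-1}}(\log t)^{-\ell}$ for $t\geq2$, with $\ell>\frac1{p-1}$;
\item[(b)] $p<1$ and $S(t)\leq Ct^{-m}(\log t)^{-\ell}$ for $t\geq2$, with $m=\frac1{1-p}$ and $\ell>m+1$.
\end{itemize}
\end{thm}
\begin{proof}
In each case we construct $g\geq0$ such that $u=Gg$ is bounded on bounded sets and positive a.e.\ in $\Gamma$. Fix a smooth probability density $\eta$ with compact support in $B_{1/2}$, and write
\[
\overline f(x)=\int f(x+e+y)\,\eta(y)\,dy.
\]
Then $\overline u\in C^\infty(\R^N)$, and $\overline u>0$ in $\Gamma$. Lemma \ref{pot}(2), with the test function $\eta(\cdot-x-e)$, shows that $-L\overline u(x)=\overline g(x)$ for $x\in\Gamma$. It suffices to prove
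\begin{equation}\label{goal}
\overline g\geq c\,\overline u^{\,p}\qquad\text{in }\Gamma.
\end{equation}
Indeed, replacing $\overline u$ by $\overline u\one_\Gamma$ can only increase $-L\overline u$ in $\Gamma$. As $p\neq1$, a constant multiple of $\overline u\one_\Gamma$ then solves \eqref{P}. For $p>1$ or $p\leq0$, Jensen's inequality reduces \eqref{goal} to $g\geq cu^p$.

\medskip\noindent Case 1: $p>1$. Let $f=\one_{B_1(e)}$ and $h=Gf$. Since $y\preceq2e$ for $y\in B_1(e)$, duality and \eqref{order} give
\[
\|P_tf\|_\infty\leq\|k_{t/2}\|_\infty\int f\,\widehat P_{t/2}1\leq Ct^{-N/2s}\,\widehat S(2^{-1-2s}t).
\]
Also $P_tf\leq1$. Hence $h$ is bounded, and $P_th=\int_t^\infty P_rf\,dr\leq Ct^{-1/(p-1)}(\log t)^{-\ell}$ for large $t$. It follows that
\[
C_0=p\int_0^\infty\|P_th\|_\infty^{p-1}\,dt<\infty.
\]
For fixed $x$, the function $t\mapsto P_th(x)$ is absolutely continuous, tends to $0$, and has derivative $-P_tf(x)$. Therefore
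\[
h^p=p\int_0^\infty(P_th)^{p-1}P_tf\,dt\leq p\int_0^\infty\|P_th\|_\infty^{p-1}P_tf\,dt.
\]
Since $GP_tf=P_th\leq h$, applying $G$ gives $G(h^p)\leq C_0h$. So $g=h^p$ and $u=Gg$ satisfy $g\geq C_0^{-p}u^p$, and $u$ is bounded. A multiple of $u$ is a weak solution of \eqref{P}. By Lemma \ref{loc} it is nontrivial, hence positive a.e.

\medskip\noindent Case 2: $p\leq0$. Here $\E\tau^m<\infty$. Let $g(x)=m\,\E\tau_x^{m-1}$. By the Markov property and \eqref{order},
\[
u(x)=Gg(x)=\E\int_0^{\tau_x}m(\tau_x-t)^{m-1}dt=\E\tau_x^m\leq|x|^{2sm}\,\E\tau^m.
\]
Since $m-1=mp$, Jensen's inequality gives $g\geq mu^p$.

\medskip\noindent Case 3: $0<p<1$. Choose $m<\ell'<\ell-1$ and let $\Phi(t)=(1+t)^m\log^{\ell'}(3+t)$. Then $\E\Phi(\tau)<\infty$ and $\int_0^\infty\Phi^{p-1}<\infty$. By \eqref{order}, the function $w(x)=\E\Phi(\tau_x)$ is bounded on bounded subsets of $\Gamma$, is nondecreasing for $\preceq$, and satisfies $w(3x)\leq Cw(x)$. Moreover $P_tw\leq w$ and $P_t1\leq w/\Phi(t)$. By H\"older's inequality,
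\[
P_t(w^p)\leq(P_tw)^p(P_t1)^{1-p}\leq\Phi(t)^{p-1}w.
\]
Thus $g=w^p$ satisfies $0<u=Gg\leq Cw$. For $x\in\Gamma$ and $|y|\leq\frac12$ we have
\[
x+\tfrac e2\preceq x+e+y\preceq3\big(x+\tfrac e2\big).
\]
Hence $\overline g(x)\geq w(x+\frac e2)^p$ and $\overline u(x)\leq Cw(x+\frac e2)$, which gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $1\leq p<p^*$, Theorem \ref{non}(a) applies with some $b>\widehat\beta$, by Proposition \ref{H}. If $p_*<p<1$, Theorem \ref{non}(b) applies with some $b>\beta$. This proves (i). For (iii), Lemma \ref{small} and Proposition \ref{H} allow us to take $b=\widehat\beta$ or $b=\beta$; note that the spectral measure of $-X$ is the reflection of $\mu$.

For (ii), $p>p^*$ implies $\widehat\beta/2s>\frac p{p-1}-\frac N{2s}$, and $p<p_*$ implies $\beta/2s>\frac1{1-p}$. By Lemma \ref{exp}(1), the hypotheses of Theorem \ref{ex} hold for every $\ell$.
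\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By \eqref{half}, both $\beta$ and $\widehat\beta$ are less than $2s$, and $p_*,p^*$ are the exponents in the statement. Apply Theorem \ref{th2}. For symmetric $L$ we have $\rho=\frac12$.
\end{proof}

\begin{rem}
For symmetric $L$ and $\Gamma=\R^N_+$, a trivial solution vanishes a.e.\ in all of $\R^N$. Indeed, letting $\varphi\uparrow\one_\Gamma$ in \eqref{weak} gives $\int_{\R^N\setminus\Gamma}u(x)\,\nu(x-\Gamma)\,dx=0$, and $\nu(x-\Gamma)>0$ for every $x$.
\end{rem}

\begin{rem}\label{orthant}
Let $L=-\sum_{i=1}^N(-\partial_{ii})^s$ and $\Gamma=(0,\infty)^n\times\R^{N-n}$, $1\leq n\leq N$. For $n\geq2$ this is a tangential case. The coordinates of $X$ are independent, so $\beta=ns$. The estimate \eqref{fixed} holds for each half-line, and therefore for the product. Hence $(H_\beta)$ holds, and the nonexistence range is exactly
\[
1-\frac2n\leq p\leq\frac{N+ns}{N+ns-2s}.
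\]
\end{rem}

\section{Existence at the critical exponents}\label{s5}

In this section $N=2$, $\Gamma=(0,\infty)^2$, $e=(4,4)$ and $\ell=4/s$. For $0<\lambda<1$ put $\theta_\lambda=(1,-\lambda)$ and
\[
L_\lambda u(x)=\int_0^\infty\frac{u(x+r\theta_\lambda)+u(x-r\theta_\lambda)-2u(x)}{r^{1+2s}}\,dr.
\]
With small constants $\delta,\varepsilon>0$ to be chosen, let
\[
L=\int_0^1a(\lambda)L_\lambda\,d\lambda,\qquad a(\lambda)=\one_{(1-\delta,1)}(\lambda)+\varepsilon\,\frac{\lambda}{(1-\log\lambda)^{\ell+2}}.
\]
This operator is symmetric. Its spectral density is bounded, and is bounded away from zero on an arc. The first term of $a$ drives the process out of the quadrant quickly. The second allows rare long jumps almost parallel to the $x_1$-axis, and these determine $\beta$.

\begin{proof}[Proof of Theorem \ref{th3}]
\textbf{Step 1.} We construct a barrier. Let
\[
h(x)=(x_2)_+^s,\qquad\Psi(z)=z^{2s+2}\log^\ell(3+z),\qquad V(x)=h(x)\Psi(x_1+x_2)\quad\text{in }\Gamma,
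\]
and $V=0$ outside $\Gamma$. We have $L_\lambda h=0$ in $\{x_2>0\}$, because $t_+^s$ is $s$-harmonic on the half-line; see \cite[Section 2]{BDG}.

Fix $x\in\Gamma$, and write $z=x_1+x_2$ and $w=(1-\lambda)r$. For $r>0$,
\begin{align*}
V(x+r\theta_\lambda)&=h(x+r\theta_\lambda)\,\Psi(z+w),& h(x+r\theta_\lambda)&\leq h(x)\one_{\{r<z/\lambda\}},\\
V(x-r\theta_\lambda)&\leq h(x-r\theta_\lambda)\,\one_{\{r<z\}}\Psi(z-w),& h(x-r\theta_\lambda)&\geq h(x).
\end{align*}
Since $\Psi$ is increasing, it follows that
\begin{multline*}
V(x+r\theta_\lambda)+V(x-r\theta_\lambda)-2V(x)\leq\Psi(z)\big[h(x+r\theta_\lambda)+h(x-r\theta_\lambda)-2h(x)\big]\\
+h(x)\Big\{\one_{\{r<z/\lambda\}}\big[\Psi(z+w)-\Psi(z)\big]+\one_{\{r<z\}}\Psi(z-w)-\Psi(z)\Big\}.
\end{multline*}
The first term on the right integrates to zero against $r^{-1-2s}dr$. For $r<z$, the expression in braces is at most $C(w/z)^2\Psi(z)$, because $|\Psi''|\leq C\Psi(z)/z^2$ on $[0,2z]$. For $z<r<z/\lambda$, the mean value theorem gives
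\[
\Psi(z+w)-\Psi(z)\leq C(1-\lambda)(r/z)^{2s+2}(1-\log\lambda)^\ell\,\Psi(z).
\]
The term $-\Psi(z)$ is present for all $r>z$. Integrating in $r$, we obtain
\[
L_\lambda V(x)\leq\frac{V(x)}{z^{2s}}\Big[C(1-\lambda)\frac{(1-\log\lambda)^\ell}{\lambda^2}-\frac1{2s}\Big],\qquad C=C(s).
\]
Fix $\delta$ so that the bracket is at most $-\frac1{4s}$ for $1-\delta<\lambda<1$. Since $\int_0^1\lambda^{-1}(1-\log\lambda)^{-2}d\lambda=1$, we get $LV\leq z^{-2s}V\,(C\varepsilon-\frac\delta{4s})$. Fix $\varepsilon$ so small that $LV\leq0$ in $\Gamma$.

\smallskip\noindent\textbf{Step 2.} Let $e\in U\Subset\Gamma$, and let $\psi\in C_c^\infty(\Gamma)$ satisfy $0\leq\psi\leq1$ and $\psi=1$ near $\overline U$. Then $L(\psi V)\leq LV\leq0$ in $U$. Apply Dynkin's formula to $\psi V$ up to the minimum of $t$, $\sigma_r$ and the exit time from $U$. Letting $t\to\infty$ and $U\uparrow\Gamma$ gives
\[
V(e)\geq\E[V(e+X_{\sigma_r});\,\sigma_r<\tau]\geq r^s\Psi(r)Q(r).
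\]
Therefore
\begin{equation}\label{Qup}
Q(r)\leq Cr^{-2-3s}\log^{-\ell}(3+r),
\end{equation}
and in particular $\beta\geq2+3s$.

\smallskip\noindent\textbf{Step 3.} We prove that $\beta\leq2+3s$. Let $b>s$ and $R\geq2$. By \eqref{half}, the exponent of the half-plane $\{x_2>0\}$ is $s$. Apply Lemma \ref{exp}(3) to this half-plane, with base point $(0,2)$. It gives $A$ such that, from any point with $x_2\geq2$, with probability at least $cR^{-b}$ the process reaches $\{x_2\geq2R\}$ without leaving the half-plane, and with displacement at most $AR$ along the way.

Put $\Lambda=A+2$ and $F=\{y:y_1\geq\Lambda R,\ |y_2|\leq1\}$. Considering the jumps $r\theta_\lambda$ with $\Lambda R\leq r\leq2\Lambda R$, we find
\[
\nu(F)\geq cR^{-2s}\int_0^{1/(2\Lambda R)}a(\lambda)\,d\lambda\geq cR^{-2s-2}(\log R)^{-\ell-2}.
\]
Let $T$ be the exit time of $e+X$ from $B_1(e)$. By the compensation formula, this exit occurs by a jump in $F$ with probability $\nu(F)\,\E T$. The process then lands in $\{x_1\geq\Lambda R,\ x_2\geq2\}$. From there, with probability at least $cR^{-b}$, it reaches $\{x_1\geq2R,\ x_2\geq2R\}$ without leaving $\Gamma$. Hence
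\[
Q(R/2)\geq cR^{-2s-2-b}(\log R)^{-\ell-2},
\]
so $\beta\leq2s+2+b$. Now let $b\downarrow s$.

\smallskip\noindent\textbf{Step 4.} We have shown that $\beta=\widehat\beta=2+3s$. By \eqref{Qup} and Lemma \ref{exp}(2),
\[
\widehat S(t)=S(t)\leq Ct^{-\beta/2s}(\log t)^{-\ell}\qquad\text{for }t\geq2.
\]
For $p=p^*$ we have $\frac N{2s}-\frac p{p-1}=-\frac\beta{2s}$ and $\frac1{p-1}=\frac{4+s}{2s}<\ell$. For $p=p_*$ we have $m=\frac\beta{2s}$ and $m+1=\frac{2+5s}{2s}<\ell$. Theorem \ref{ex} provides a positive classical solution in both cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S. N. Armstrong, B. Sirakov, \emph{Nonexistence of positive supersolutions of elliptic equations via the maximum principle}, Comm. Partial Differential Equations 36 (2011), 2011--2047.

\bibitem{AuS} F. Aurzada, T. Simon, \emph{Persistence probabilities and exponents}, in: L\'evy Matters V, Springer, 2015, 183--224.

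\bibitem{BB} R. Ba\~nuelos, K. Bogdan, \emph{Symmetric stable processes in cones}, Potential Anal. 21 (2004), 263--288.

\bibitem{BCDN} H. Berestycki, I. Capuzzo Dolcetta, L. Nirenberg, \emph{Superlinear indefinite elliptic problems and nonlinear Liouville theorems}, Topol. Methods Nonlinear Anal. 4 (1994), 59--78.

\bibitem{Be} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BDG} I. Birindelli, L. Du, G. Galise, \emph{Liouville results for semilinear integral equations with conical diffusion}, Calc. Var. Partial Differential Equations 64 (2025), Paper No. 86; arXiv:2406.12720.

\bibitem{BQ} R. Biswas, A. Quaas, \emph{Fundamental solutions of the fractional $p$-Laplacian in cone-like domains, with applications to Liouville-type theorems and global H\"older regularity}, arXiv:2611.07157.

\bibitem{DY} L. Du, M. Yang, \emph{On elliptic equations with N-independent stable operators}, arXiv:2501.00198.

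\bibitem{GR} R. Garbit, K. Raschel, \emph{On the exit time from a cone for random walks with drift}, arXiv:1306.6761.

\bibitem{KV} N. J. Kalton, I. E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.

\bibitem{KL} T. Kim, T. Lee, \emph{Liouville theorems for nonlocal Lane--Emden inequalities with degenerate kernels}, arXiv:2602.13822.

\bibitem{KLM} V. Kondratiev, V. Liskevich, V. Moroz, \emph{Positive solutions to superlinear second-order divergence type elliptic equations in cone-like domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 25--43.

\bibitem{KLMS} V. Kondratiev, V. Liskevich, V. Moroz, Z. Sobol, \emph{A critical phenomenon for sublinear elliptic equations in cone-like domains}, Bull. London Math. Soc. 37 (2005), 585--591.

\bibitem{Le} \L. Le\.zaj, \emph{Non-symmetric stable processes: Dirichlet heat kernel, Martin kernel and Yaglom limit}, arXiv:2310.08570.

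\bibitem{NdPQ} G. Nornberg, D. dos Prazeres, A. Quaas, \emph{Fundamental solutions and critical Lane--Emden exponents for nonlinear integral operators in cones}, J. Funct. Anal. 287 (2024).

\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{Ta} S. J. Taylor, \emph{Sample path properties of a transient stable process}, J. Math. Mech. 16 (1967), 1229--1246.

\bibitem{We} F. B. Weissler, \emph{Existence and non-existence of global solutions for a semilinear heat equation}, Israel J. Math. 38 (1981), 29--40.

\end{thebibliography}

\end{document}
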